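\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prp}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fv}{\mathfrak v}
\newcommand{\dd}{\mathrm d}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\newcommand{\DC}{\textup{\textbf{(DC)}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}

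\begin{document}

\title[CR cohomology and the Casimir operator]{CR cohomology of compact Lie groups and the Casimir operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Jacobowitz, Jahnke, Novelli and Wehler: under a division condition, a left-invariant CR structure of hypersurface type on a compact Lie group has the same cohomology as the structure it induces on a maximal torus. Cartan's formula makes every class invariant under the torus. A closed invariant form extends to the Borel subalgebra, where the Casimir operator is null-homotopic and, on forms of mean zero, also invertible. The proof uses no Peter--Weyl decomposition, no spectral sequence and no complex geometry of the flag manifold.
\end{abstract}

\maketitle

\section{Introduction}

The tangential Cauchy--Riemann complex of a compact CR manifold is usually not elliptic, so its cohomology may be infinite-dimensional. This note concerns a class of homogeneous examples in which an arithmetic condition takes the place of ellipticity and the cohomology can be written down.

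Let $G$ be a connected, compact Lie group with Lie algebra $\fg$. A left-invariant CR structure on $G$ is given by a subalgebra $\fv\subset\fg_\C$ with $\fv\cap\overline{\fv}=\{0\}$. It is of \emph{hypersurface type} if $\dim_\C\fv=\lfloor\dim G/2\rfloor$. We write $H^q(G,\fv)$ for its tangential Cauchy--Riemann cohomology with smooth coefficients. The classification of Charbonnel and Khalgui \cite{CK04} attaches to a structure of hypersurface type a maximal torus $\T$, with Lie algebra $\ft$, and a subspace $\fm\subset\ft_\C$, called the \emph{toral part} of $\fv$.

In even dimension $\fv$ is a complex structure, and the reduction of its cohomology to $\T$ goes back to Pittie \cite{Pit88}. In odd dimension, Jacobowitz and Jahnke \cite{JJ23} imposed a division condition \DC{} on $\fm$ (see Section~\ref{sec:DC}), constructed an injection
\begin{equation}\label{eq:inclusion}
H^q(\T,\fm)\hookrightarrow H^q(G,\fv),
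\end{equation}
and showed that it is onto for Levi-flat structures. Jacobowitz, Jahnke, Novelli and Wehler then removed the assumption of Levi-flatness.

\begin{thm}[{\cite[Theorem 1.2]{JJNW26}}]\label{thm:main}
Let $\fv$ be a left-invariant CR structure of hypersurface type on a connected, compact Lie group $G$, and suppose that its toral part $\fm$ satisfies \DC. Then \eqref{eq:inclusion} is an isomorphism for every $q$. In particular, $H^q(G,\fv)$ has finite dimension, and it is zero for $q>\dim\fm$.
\end{thm}

Our purpose is to give a simpler proof. It establishes the following statement, which needs no CR hypothesis and also contains \cite[Corollary 1.5]{JJNW26}. Here $\fn$ is the sum of the positive root spaces, and $H^q(\fv,\C)$ is the cohomology of the left-invariant forms.

\begin{thm}\label{thm:general}
Let $\T$ be a maximal torus of a connected, compact Lie group $G$, let $\fm\subset\ft_\C$ be any subspace satisfying \DC, and let $\fv=\fm\oplus\fn$. Then the natural maps
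\[
\Wedge^q\fm^*\longrightarrow H^q(\fv,\C)\longrightarrow H^q(G,\fv)
\]
are isomorphisms for every $q$.
\end{thm}

The proof in \cite{JJNW26} splits the complex by the Peter--Weyl theorem and applies a Hochschild--Serre factorization to each piece. A semilocal analysis then compares the factors, through relative Lie algebra cohomology, with $H^{0,q}(G/\T)$. This space vanishes for $q>0$ because $G/\T$ has positive first Chern class. Finally, the primitives are summed by means of $L^2$ estimates. For elliptic structures of the form $\fm\oplus\fn$, Drei and Jahnke \cite{DJ26} obtained the reduction to $\T$ from a Mayer--Vietoris argument and a K\"unneth formula over $G/\T$. Earlier work of Jahnke \cite{Jah23} on elliptic structures uses the Leray spectral sequence and a theorem of Bott \cite{Bot57}.

The proof below needs none of these steps, and it does not quote the theorems of Bott or Kostant \cite{Kos61} in their place. Its analytic input consists of Fourier series on a torus and the solvability of Poisson's equation on $G$. Its algebraic input consists of the root decomposition, the Poincar\'e--Birkhoff--Witt theorem and the standard resolution of a Lie algebra. The classification in \cite{CK04} enters because it defines the toral part.

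The individual devices are classical. Averaging over $G$ comes from Chevalley and Eilenberg \cite{CE48}, Cartan's formula is a standard way to discard non-zero weights (cf.\ \cite{HS53}), and small divisors are handled as in Greenfield and Wallach \cite{GW72}. The Casimir operator is central to Kostant's work \cite{Kos61}. We use it through the argument known as Wigner's lemma \cite[Chapter I, \S4]{BW00}, which is closely related to the theorem of Casselman and Osborne \cite{CO75}. Ara\'ujo \cite{Ara19} has also exploited the fact that left-invariant complexes commute with the Laplacian. The simplification comes from extending forms from $\fv$ to the Borel subalgebra and applying Wigner's lemma there to all functions of mean zero at once. This produces a smooth primitive directly, so there is no series over the representations of $G$ to estimate.

Section~\ref{sec:CR} fixes notation and outlines the argument. Section~\ref{sec:Lie} proves a vanishing result for the Borel subalgebra, and Section~\ref{sec:Fourier} treats the action of the torus. The two theorems are deduced in Section~\ref{sec:proof}.

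\section{CR structures}\label{sec:CR}

Given a maximal torus $\T\subset G$ and a system $\Delta_+$ of positive roots, we write
\[
\fg_\C=\ft_\C\oplus\bigoplus_{\alpha\in\Delta_+}(\fg_\alpha\oplus\fg_{-\alpha}),
\qquad \fn=\bigoplus_{\alpha\in\Delta_+}\fg_\alpha,
\qquad \fb=\ft_\C\oplus\fn .
\]
Thus $\fb$ is the Borel subalgebra. (In \cite{JJNW26} this letter denotes our $\fn$.) Haar measures have total mass one.

\subsection{Structures of hypersurface type}
Let $\fv$ be of hypersurface type. The classification \cite{CK04} states that, for suitable $\T$ and $\Delta_+$, there is a subspace $\fm\subset\ft_\C$ of dimension $\lfloor\dim\T/2\rfloor$ such that one of the following holds:
\begin{itemize}
\item[(CR0)] $\fv=\fm\oplus\fn$;
\item[(CR1)] $\dim G$ is odd and $\fv=\fm\oplus\C(H+X)\oplus\bigoplus_{\beta\in\Delta_+\setminus\{\alpha\}}\fg_\beta$, where $\alpha$ is a simple root vanishing on $\fm$, and $H\in\ft$, $X\in\fg_\alpha$ are non-zero.
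\end{itemize}
In both cases $\fm$ is, by definition, the toral part of $\fv$.

\subsection{The division condition}\label{sec:DC}
Let $\Gamma\subset\ft_\C^*$ be the lattice of differentials of characters of $\T$, and let $t\mapsto t^\mu$ be the character with differential $\mu\in\Gamma$. A subspace $\fm\subset\ft_\C$ satisfies \DC{} if, for some basis $L_1,\dots,L_r$ of $\fm$ and some $C,\rho>0$,
\begin{equation}\label{eq:DC}
\max_j|\mu(L_j)|\ge C(1+|\mu|)^{-\rho}\qquad\text{for all }\mu\in\Gamma\setminus\{0\}.
\end{equation}
In coordinates $\T=\R^d/\Z^d$ we have $\Gamma=2\pi i\Z^d$, so this is the condition of \cite{JJNW26}.

Every root $\alpha$ lies in $\Gamma\setminus\{0\}$, since $\T$ acts on $\fg_\alpha$ by a non-trivial character. Under \DC, therefore, no root vanishes on $\fm$, and (CR1) cannot occur.

\subsection{The tangential CR complex}\label{sec:complex}
For a subalgebra $\fh\subset\fg_\C$ and a $\fg_\C$-module $M$, let $C^q(\fh,M)=\Hom(\Wedge^q\fh,M)$, with the differential
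\begin{equation}\label{eq:d}
\begin{aligned}
\dd u(X_0,\dots,X_q)={}&\sum_j(-1)^jX_j\,u(X_0,\dots,\widehat X_j,\dots,X_q)\\
&+\sum_{j<k}(-1)^{j+k}u([X_j,X_k],X_0,\dots,\widehat X_j,\dots,\widehat X_k,\dots,X_q).
\end{aligned}
\end{equation}
The cohomology is denoted by $H^q(\fh,M)$. In degree zero, ``exact'' means zero. Restriction to a subalgebra of $\fh$ commutes with $\dd$.

Let $\fg_\C$ act on $E=\mathscr C^\infty(G)$ by left-invariant vector fields. The tangential Cauchy--Riemann complex consists of the smooth sections of $\Wedge^\bullet\mathcal V^*$, where $\mathcal V\cong G\times\fv$ is the bundle spanned by $\fv$, with the differential induced by the exterior derivative. On left-invariant fields the exterior derivative is given by \eqref{eq:d}. The complex is thus $C^\bullet(\fv,E)$, and
\[
H^q(G,\fv)=H^q(\fv,E).
\]
We keep this notation for subalgebras $\fv$ that are not CR. The left-invariant forms make up the subcomplex $C^\bullet(\fv,\C)=\Wedge^\bullet\fv^*$. Haar measure is right-invariant, so $\int_GXf=0$ for $X\in\fg_\C$ and $f\in E$. Hence we have a splitting of $\fg_\C$-modules
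\begin{equation}\label{eq:split}
E=\C\oplus E_0,\qquad E_0=\Big\{f\in E:\int_Gf=0\Big\}.
\end{equation}

Now let $\fv=\fm\oplus\fn$. The projection $\fv\to\fm$ is a homomorphism onto an abelian Lie algebra, so it identifies $\Wedge^q\fm^*$ with a space of closed forms in $\Wedge^q\fv^*$. This identification and the inclusion $\C\subset E$ give the two maps of Theorem~\ref{thm:general}. We denote their composite by
\[
\iota_G\colon\Wedge^q\fm^*\to H^q(G,\fv).
\]
The case $G=\T$, $\fn=0$ gives $\iota_\T\colon\Wedge^q\fm^*\to H^q(\T,\fm)$. The map \eqref{eq:inclusion} takes an invariant representative on $\T$, extends it by zero on $\fn$ and translates it over $G$. In other words, it sends $\iota_\T(c)$ to $\iota_G(c)$.

\subsection{Outline of the argument}
By \DC, a closed form on $\fv$ is cohomologous to one that is invariant under right translation by $\T$ (Lemma~\ref{lem:average}). The mean over $G$ of such a form lies in $\Wedge^q\fm^*$. What remains after subtracting the mean extends to a closed form in $C^q(\fb,E_0)$ (Lemma~\ref{lem:extend}), and the complex $C^\bullet(\fb,E_0)$ is exact (Proposition~\ref{prp:borel}).

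\section{Lie algebra cohomology}\label{sec:Lie}

Let $\mathcal U$ be the universal enveloping algebra of $\fg_\C$. We need the following form of Wigner's lemma, in which $M$ may have infinite dimension and carries no topology.

\begin{lem}\label{lem:wigner}
Let $z$ be a central element of $\mathcal U$ that lies in the left ideal $\mathcal U\fb$. If $M$ is a $\fg_\C$-module and $u\in C^q(\fb,M)$ is closed, then $zu$ is exact.
\end{lem}

\begin{proof}
Let $U(\fb)$ be the enveloping algebra of $\fb$. The standard complex $U(\fb)\otimes\Wedge^\bullet\fb$ is a free resolution of the trivial $U(\fb)$-module $\C$, and $\Hom_{U(\fb)}(\,\cdot\,,M)$ turns it into $C^\bullet(\fb,M)$ \cite[Theorem 7.7.2 and Corollary 7.7.3]{Wei94}. By the Poincar\'e--Birkhoff--Witt theorem, $\mathcal U$ is a free right $U(\fb)$-module. Tensoring with it gives an exact sequence of free $\mathcal U$-modules
\[
\cdots\xrightarrow{\ \partial\ }P_2\xrightarrow{\ \partial\ }P_1\xrightarrow{\ \partial\ }P_0=\mathcal U,
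\qquad P_q=\mathcal U\otimes\Wedge^q\fb,\qquad \partial P_1=\mathcal U\fb,
\]
with $C^q(\fb,M)=\Hom_{\mathcal U}(P_q,M)$ and $\dd u=u\circ\partial$.

Multiplication by $z$ is $\mathcal U$-linear and commutes with $\partial$. Starting from $s_{-1}=0$, we construct $\mathcal U$-linear maps $s_q\colon P_q\to P_{q+1}$ such that
\[
\partial s_q=z-s_{q-1}\partial\qquad\text{on }P_q .
\]
As $P_q$ is free, it suffices to check that the right side takes values in $\partial P_{q+1}$. For $q=0$ this holds because $za=az\in\mathcal U\fb$ for all $a\in\mathcal U$. For $q>0$ it holds by exactness, because
\[
\partial(z-s_{q-1}\partial)=(z-\partial s_{q-1})\partial=s_{q-2}\partial\partial=0 .
\]
If now $u\circ\partial=0$, then $zu=u\circ(\partial s_q+s_{q-1}\partial)=\dd(u\circ s_{q-1})$.
\end{proof}

\begin{prp}\label{prp:borel}
$H^q(\fb,E_0)=0$ for every $q\ge0$.
\end{prp}

\begin{proof}
Fix an $\Ad$-invariant inner product on $\fg$ and an orthonormal basis $(Z_k)$. The Casimir element $\Omega=\sum_kZ_k^2$ is central in $\mathcal U$. It can be computed from any pair of bases of $\fg_\C$ that are dual for the bilinear extension of the inner product. Take an orthonormal basis $(H_i)$ of $\ft$ and vectors $X_{\pm\alpha}\in\fg_{\pm\alpha}$ with $\langle X_\alpha,X_{-\alpha}\rangle=1$. Then
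\begin{align*}
\Omega&=\sum_iH_i^2+\sum_{\alpha\in\Delta_+}(X_\alpha X_{-\alpha}+X_{-\alpha}X_\alpha)\\
&=\sum_iH_i^2+\sum_{\alpha\in\Delta_+}\big([X_\alpha,X_{-\alpha}]+2X_{-\alpha}X_\alpha\big).
\end{align*}
Since $[X_\alpha,X_{-\alpha}]\in\ft_\C$, this shows that $\Omega\in\mathcal U\fb$.

As an operator on $G$, $\Omega$ is the Laplacian. It is elliptic and formally self-adjoint, so it maps the orthogonal complement of its kernel in $E$ bijectively onto itself \cite[Chapter IV, Theorem 4.12]{Wel08}. The kernel consists of the constants, because $\langle\Omega f,f\rangle_{L^2}=-\sum_k\|Z_kf\|_{L^2}^2$ and $G$ is connected. Thus $\Omega$ is an automorphism of the $\fg_\C$-module $E_0$.

If $u\in C^q(\fb,E_0)$ is closed, then so is $\Omega^{-1}u$. By Lemma~\ref{lem:wigner} with $M=E_0$, the form $u=\Omega(\Omega^{-1}u)$ is exact.
\end{proof}

\section{Fourier series along the torus}\label{sec:Fourier}

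Let $\fv=\fm\oplus\fn$ with $\fm\subset\ft_\C$, and let $\fh$ be either $\fv$ or $\fb$. Since $\Ad(\T)$ preserves $\fh$, pullback by right translations gives an action of $\T$ on $C^q(\fh,E)$ that commutes with $\dd$:
\[
(t\cdot u)(X_1,\dots,X_q)(x)=u\big(\Ad(t^{-1})X_1,\dots,\Ad(t^{-1})X_q\big)(xt).
\]
Its derivative, extended complex-linearly to $H\in\ft_\C$, is
\[
(\mathcal L_Hu)(X_1,\dots,X_q)=H\,u(X_1,\dots,X_q)-\sum_ju(X_1,\dots,[H,X_j],\dots,X_q).
\]
Let $i_H$ denote insertion of $H$ as the first argument. Setting $X_0=H$ in \eqref{eq:d} gives Cartan's formula
\begin{equation}\label{eq:cartan}
\mathcal L_H=\dd\, i_H+i_H\dd\qquad\text{for }H\in\fh\cap\ft_\C .
\end{equation}

\begin{lem}\label{lem:average}
If $\fm$ satisfies \DC, then every closed $u\in C^q(\fv,E)$ is cohomologous to a $\T$-invariant closed form.
\end{lem}

\begin{proof}
The map $(t,x)\mapsto(t\cdot u)(x)$ from $\T\times G$ to $\Wedge^q\fv^*$ is smooth. Consider its Fourier coefficients in $t$,
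\[
u_\mu=\int_\T t^{-\mu}\,(t\cdot u)\,\dd t\in C^q(\fv,E),\qquad\mu\in\Gamma .
\]
Integration by parts in $t$ gives $\|u_\mu\|_{\mathscr C^k(G)}\le C_{k,N}(1+|\mu|)^{-N}$ for all $k$ and $N$, and Fourier inversion at the identity of $\T$ gives $u=\sum_\mu u_\mu$. Each $u_\mu$ is closed and satisfies $t\cdot u_\mu=t^\mu u_\mu$. In particular $u_0$ is $\T$-invariant, and \eqref{eq:cartan} gives
\[
\mu(L)\,u_\mu=\dd(i_Lu_\mu)\qquad\text{for }L\in\fm .
\]
For $\mu\neq0$, choose $L_\mu\in\{L_1,\dots,L_r\}$ attaining the maximum in \eqref{eq:DC}. The numbers $1/\mu(L_\mu)$ grow at most polynomially, so the series
\[
w=\sum_{\mu\neq0}\frac{i_{L_\mu}u_\mu}{\mu(L_\mu)}
\]
converges in every $\mathscr C^k$ norm. Its sum lies in $C^{q-1}(\fv,E)$ and satisfies $\dd w=u-u_0$.
\end{proof}

\begin{lem}\label{lem:extend}
Every $\T$-invariant closed form $u\in C^q(\fv,E_0)$ is exact.
\end{lem}

\begin{proof}
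Choose a complement $\fa$ of $\fm$ in $\ft_\C$, so that $\fb=\fa\oplus\fv$. Let $\widetilde u\in C^q(\fb,E_0)$ be the pullback of $u$ by the linear projection $\fb\to\fv$ along $\fa$. This projection commutes with $\Ad(\T)$, so $\widetilde u$ is $\T$-invariant. For $H\in\fa$ we therefore have both $\mathcal L_H\widetilde u=0$ and $i_H\widetilde u=0$, and \eqref{eq:cartan} gives $i_H\dd\widetilde u=0$. The restriction of $\dd\widetilde u$ to $\fv$ is $\dd u=0$. Hence $\dd\widetilde u=0$.

By Proposition~\ref{prp:borel}, $\widetilde u=\dd w$ for some $w\in C^{q-1}(\fb,E_0)$. Restricting to $\fv$, we get $u=\dd(w|_\fv)$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:general}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $A\colon C^q(\fv,E)\to\Wedge^q\fv^*$ replace each coefficient by its mean over $G$. This map commutes with $\dd$ by \eqref{eq:split}, and with the action of $\T$ by right-invariance of Haar measure.

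\emph{The map $\iota_G$ is injective.} Suppose that $c\in\Wedge^q\fm^*$ equals $\dd w$. Then $c=Ac=\dd(Aw)$. Since $Aw$ has constant coefficients and $\fm$ is abelian, \eqref{eq:d} shows that $\dd(Aw)$ restricts to zero on $\fm$. Hence $c=0$.

\emph{The map $\iota_G$ is surjective.} By Lemma~\ref{lem:average}, any class has a $\T$-invariant representative $u$. The form $u-Au$ is closed, $\T$-invariant and has values in $E_0$, so it is exact by Lemma~\ref{lem:extend}. It remains to see that the $\T$-invariant form $Au$ lies in $\Wedge^q\fm^*$. Evaluate it on $k\ge1$ positive root vectors $X_{\alpha_1},\dots,X_{\alpha_k}$ and $q-k$ elements of $\fm$. By invariance, the value is unchanged on multiplication by $t^{-(\alpha_1+\dots+\alpha_k)}$ for every $t\in\T$. A non-empty sum of positive roots is non-zero, so the value is zero, as required.

Finally, $H^q(\fv,\C)\to H^q(G,\fv)$ is surjective because $\iota_G$ factors through it, and injective because $A$ induces a left inverse. Both maps in the statement are therefore isomorphisms.
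\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As seen in Section~\ref{sec:DC}, the condition \DC{} excludes (CR1), so $\fv=\fm\oplus\fn$. Theorem~\ref{thm:general}, applied to $G$ and to $\T$, shows that $\iota_G$ and $\iota_\T$ are isomorphisms. The map \eqref{eq:inclusion} is $\iota_G\circ\iota_\T^{-1}$, so it is well defined and is an isomorphism. Moreover,
\[
\dim H^q(G,\fv)=\dim\Wedge^q\fm^*=\binom{\dim\fm}{q},
\]
which is finite and vanishes for $q>\dim\fm$.
\end{proof}

\begin{rmk}
If $\fm+\overline{\fm}=\ft_\C$, then $\mu\mapsto\max_j|\mu(L_j)|$ is a norm on the real vector space $i\ft^*\supset\Gamma$, and \DC{} holds automatically. Theorem~\ref{thm:general} thus also contains Pittie's reduction to the torus in bidegree $(0,q)$ and its elliptic version \cite[Theorem 1.3]{DJ26}.
\end{rmk}

\end{document}
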